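\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\occ}{\operatorname{occ}}

\title{Smallest String Attractors Can Be Approximated\\ Much Better Than by Lempel-Ziv Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An attractor of a string is a set of positions such that every substring has an occurrence covering one of them. Finding a smallest attractor is NP-hard. The Lempel-Ziv factorization approximates it within a factor of $O(\log n)$, where $n$ is the length of the string, and no asymptotically better ratio has been known. We give a deterministic polynomial-time algorithm with ratio $O(\log\log n)$. The algorithm also works when the positions have arbitrary nonnegative costs. For that version we show that the ratio is optimal up to a constant factor unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log\log N)})$. We also prove that, in the decision tree model over an ordered alphabet, ratio $\alpha$ requires $\Omega(\frac{n\log n}{\alpha})$ comparisons. Hence, unlike the set of all runs, an attractor with a sublogarithmic ratio cannot be found with $O(n)$ comparisons.
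\end{abstract}

\section{Introduction}

The Lempel-Ziv factorization and string attractors both describe how repetitive a string is. An attractor is a set of positions such that every substring has an occurrence covering at least one of them, and $\gamma$ denotes the size of a smallest attractor. The last positions of the Lempel-Ziv factors form an attractor of size $O(\gamma\log n)$,\footnote{All logarithms are binary.} where $n$ is the length of the string. To our knowledge, no polynomial-time algorithm with ratio $o(\log n)$ has been found since the problem was introduced in~\cite{KempaPrezza}. Since it is a special case of set cover, the logarithm could well have been the true answer. We show that it is not: an attractor of size $O(\gamma\log\log n)$ can be found in deterministic polynomial time. The same ratio holds when positions have costs, and in that setting we prove a matching conditional lower bound. For unit costs we do not know whether the ratio can be reduced to a constant.

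The cost of computing the Lempel-Ziv factorization~\cite{LempelZiv} by comparisons is well understood. Kosolobov~\cite{Kosolobov} proved that it requires $\Omega(n\log\sigma)$ comparisons on strings with $\sigma$ distinct letters, whereas $O(n)$ comparisons determine all runs. Ellert and Fischer~\cite{EllertFischer} later found all runs in linear time. The main use of the factorization, however, is to expose the redundancy of a string, and for this purpose an approximately optimal description is enough. This raises two questions: how good a description can be computed efficiently, and whether approximation removes the need for many comparisons. The algorithm above addresses the first question for attractors. For the second, we extend the argument of~\cite{Kosolobov} and show that every sublogarithmic ratio needs a superlinear number of comparisons.

Kempa and Prezza~\cite{KempaPrezza} showed that Lempel-Ziv factorizations, bidirectional macro schemes, grammars, collage systems, and run-length Burrows-Wheeler transforms all induce attractors of proportional size. So $\gamma$ is a common lower bound for these compressors; see the survey~\cite{Navarro}. They also proved that the problem is NP-hard and obtained the ratio $O(\log n)$ from greedy set cover. Later work gave faster algorithms with logarithmic ratios~\cite{KPPR}, exact methods based on MAX-SAT~\cite{MaxSat}, and text indexes that can be built from any attractor~\cite{NavarroPrezza}. The usual efficiently computable estimates of $\gamma$ are off by a logarithmic factor in the worst case. Fibonacci words have $\gamma=2$~\cite{Mantaci} and $\Theta(\log n)$ Lempel-Ziv factors, while the substring complexity $\delta$ can be $\Theta(\log n)$ times smaller than $\gamma$~\cite{KNP}. Our result shows that the optimum of the natural linear program is always within $O(\log\log n)$ of $\gamma$.

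The main new ingredient is a counting lemma. After we discard self-overlapping substrings and split the remaining constraints in two, any set of positions has only a near-linear number of small intersections with the constraints. The proof adapts the halving argument that bounds the sum of irreducible LCP values~\cite{KMP,KempaKociumaka}. Our way of turning such a bound into a rounding algorithm is the quasi-uniform sampling of Varadarajan~\cite{Varadarajan} and Chan et al.~\cite{CGKS}, of which we prove the simple version that we need. Splitting constraints to reduce their number goes back to the work of Aronov, Ezra, and Sharir on rectangles~\cite{AES}.

Section~\ref{SectPrel} fixes the notation. Section~\ref{SectLower} contains the two lower bounds. The counting lemma is proved in Section~\ref{SectHalves} and is used in Section~\ref{SectAlg}, which describes the algorithm.

\section{Preliminaries}\label{SectPrel}

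Let $t=t[1]t[2]\cdots t[n]$ be a string over an ordered alphabet, and write $t[i..j]$ for $t[i]\cdots t[j]$. All substrings below are nonempty. An \emph{occurrence} of a substring $x$ is an interval $\{i,\ldots,j\}$ with $t[i..j]=x$. We denote by $\occ(x)$ the number of occurrences of $x$ and by $U(x)$ their union. A set of positions $\Gamma$ is an \emph{attractor} of $t$ if it meets $U(x)$ for every substring $x$. The minimal size of an attractor is $\gamma(t)$.

The \emph{Lempel-Ziv factorization} cuts $t$ greedily from left to right. Each factor is either a letter that has not appeared before or the longest prefix of the remaining suffix that also has an occurrence starting earlier.

\begin{example}\label{ex}
The string $t=abaababa$ has the factorization $a.b.a.aba.ba$, which gives the attractor $\{1,2,3,6,8\}$. A smallest attractor is $\{4,5\}$. Indeed, an occurrence that avoids both positions lies in $t[1..3]=aba$ or in $t[6..8]=aba$, and every substring of $aba$ has an occurrence covering position $4$ or~$5$.
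\end{example}

In the \emph{weighted} problem each position $p$ has a rational cost $c(p)\ge0$, and we look for an attractor of minimal total cost. The ordinary problem is the case $c\equiv1$. For a function $\mu$ on positions and a set $H$, we write $\mu(H)=\sum_{p\in H}\mu(p)$. Let $\gamma^*$ be the optimum of the linear program
\begin{equation}\label{eq:lp}
\min\sum_{p=1}^n c(p)\mu(p)\quad\text{subject to}\quad \mu(U(x))\ge1\text{ for all substrings }x,\quad 0\le\mu(p)\le1 .
\end{equation}
The program has $n$ variables and $O(n^2)$ constraints, so it can be solved in polynomial time. Every attractor costs at least $\gamma^*$.

A \emph{decision tree} for strings of length $n$ is a ternary tree in which every inner vertex compares two letters $t[i]$ and $t[j]$ and branches on the outcome $<$, $=$, or $>$. It \emph{finds an $\alpha$-approximate attractor} if each leaf carries a set of positions which, for every string $t$ reaching that leaf, is an attractor of size at most $\alpha\gamma(t)$.

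\section{Lower Bounds on Algorithms Approximating Attractors}\label{SectLower}

We begin with the number of comparisons. The perturbation of letters in the next proof is borrowed from~\cite{Kosolobov}.

\begin{theorem}\label{ThmComp}
Let $1\le\alpha\le n^{1/3}$. A decision tree that finds an $\alpha$-approximate attractor in strings of length $n$ has height $\Omega(\frac{n\log n}{\alpha})$.
\end{theorem}
\begin{proof}
Put $L=\lceil6\alpha\rceil$, $m=\lfloor n/L\rfloor$, and $s=\lfloor m/L\rfloor$. Then $s=\Omega(n^{1/3})$, and we may assume that $L\le m$. Fix $s$ words of length $L$ whose $sL$ letters are pairwise distinct positive even integers. Consider the $s^m$ strings that consist of $m$ blocks, each equal to one of these words, followed by $n-mL$ zeros.

Each such string has an attractor of size at most $3m$. It consists of the first position of every block, all positions of the leftmost copy of every word used, and the positions of the zeros. Therefore the set $\Gamma$ at the leaf reached by the string has at most $3\alpha m\le mL/2$ elements.

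Join two positions if they were compared, with the outcome $=$, on the path to this leaf, and call the connected components \emph{classes}. Every class meets $\Gamma$. Otherwise we increase the common letter of that class by~$1$. This changes no outcome on the path and creates a letter that has no occurrence in $\Gamma$, which is impossible.

Now join two blocks if some class meets both of them. Joined blocks are equal in every string of our family that reaches the leaf. Each connected component of blocks contains $L$ distinct letters and so at least $L$ classes. Hence there are at most $|\Gamma|/L\le m/2$ components, and at most $s^{m/2}$ strings of the family reach the leaf. It follows that the tree has at least $s^{m/2}$ leaves, and its height is at least $\frac m2\log_3s=\Omega(\frac{n\log n}{\alpha})$.
\end{proof}

The second lower bound concerns the ratio achievable in polynomial time. We first show that weighted attractors can express any set cover instance with small sets.

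\begin{lemma}\label{LemEncode}
Suppose a set cover instance has $m$ nonempty sets, each of size at most $D$, and every element belongs to at least one and at most $D$ sets. In time polynomial in $m2^{D^3}$ one can construct a string with costs whose cheapest attractor costs exactly the size of a smallest cover.
\end{lemma}
\begin{proof}
Each element shares a set with at most $D(D-1)$ other elements. So we can greedily give every element a \emph{level} from $1$ to $D^2$ such that the levels within each set are distinct. Order each set by level. Call $e'$ a \emph{child} of $e$ if $e'$ immediately precedes $e$ in some set. For an element $e$ with children $e_1,\ldots,e_r$, where $0\le r\le D$, define its \emph{element word}
$$
w_e=\langle_e\; w_{e_1}\diamond w_{e_2}\diamond\cdots\diamond w_{e_r}\;\rangle_e ,
$$
where $\langle_e$ and $\rangle_e$ are letters reserved for $e$ and $\diamond$ is one more letter. Then $|w_e|\le(2D+2)^{D^2}$. Because of the brackets, the only occurrences of element words in $w_e$ are those produced by this recursive definition. Any two of them are either nested or separated by at least one letter.

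For each set $S$, create a \emph{main piece}: a copy of the word of the last element of $S$. Inside it, descend from child to child along $S$ to the word of the first element of $S$, and let $p_S$ be the position of its opening bracket. An occurrence of $w_e$ covers $p_S$ if and only if $e\in S$. Further, create an \emph{auxiliary piece} for every substring of a main piece that is not an element word. Let $t$ be the concatenation of all pieces, separated by a new letter $\#$. Its length is $m2^{O(D^3)}$.

Give cost $0$ to every position that is not covered by an occurrence of an element word. Give cost $1$ to the positions $p_S$ and cost $m$ to all remaining positions.

We claim that $U(x)$ contains a position of cost $0$ if and only if $x$ is not an element word. The ``only if'' part holds by definition. Let $x$ not be an element word. If $x$ contains $\#$, the claim is clear. Otherwise $x$ is an auxiliary piece. The maximal occurrences of element words in this piece are pairwise separated, and none of them is the whole piece. So they leave some position uncovered, and that position has cost~$0$.

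Consequently, the positions of cost $0$ together with some of the $p_S$ form an attractor if and only if the corresponding sets $S$ form a cover. An attractor that uses any other position costs at least $m$, which is not less than the size of a smallest cover.
\end{proof}

To obtain hard instances with small sets we use the following standard consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz}; see also \cite[Chapter~16]{WS}.

\begin{lemma}[see~\cite{ALMSS,Raz,WS}]\label{LemLC}
There is a constant $C$ such that, for every integer $r\ge1$, a 3-CNF formula of length $N$ can be converted in time $N^{O(r)}$ into a regular bipartite graph of degree at most $C^r$, a set $\Lambda$ of at most $C^r$ labels, and maps $\pi_{uv}\colon\Lambda\to\Lambda$, one for each edge from a left vertex $u$ to a right vertex $v$, with the following property. Say that a labeling $\lambda$ of the vertices satisfies the edge $uv$ if $\pi_{uv}(\lambda(u))=\lambda(v)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $2^{-r/C}$ fraction of them.
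\end{lemma}

\begin{theorem}\label{ThmHard}
There is a constant $\varepsilon>0$ such that the weighted attractor problem has no polynomial-time algorithm with ratio $\varepsilon\log\log n$ for large $n$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log\log N)})$. It has no polynomial-time algorithm with a constant ratio unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
We run the reduction of Lund and Yannakakis~\cite{LundYannakakis} with small parameters. Let $\ell\ge2$ be an integer and apply Lemma~\ref{LemLC} with $r=\lceil2C\log\ell\rceil$. The degree and $|\Lambda|$ are then $\ell^{O(1)}$. Denote by $V$ the number of vertices.

We need a set $F$ of functions $\Lambda\to\{0,1\}$ that contains an extension of every assignment of bits to at most $\ell$ labels. There are $2^{O(\ell\log\ell)}$ such assignments, and a random function extends each of them with probability at least $2^{-\ell}$. So greedy selection finds such a set with $|F|=2^{O(\ell)}$ in time $2^{\ell^{O(1)}}$.

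The elements of the set cover instance are the pairs $(uv,f)$, where $uv$ is an edge and $f\in F$. For each left vertex $u$, right vertex $v$, and label $a$, define
$$
S_{u,a}=\{(uv',f)\colon f(\pi_{uv'}(a))=1\},\qquad S_{v,a}=\{(u'v,f)\colon f(a)=0\},
$$
and discard the empty sets. The element $(uv,f)$ always belongs to $S_{u,a}$ or to $S_{v,\pi_{uv}(a)}$. Hence a cover exists, and a labeling that satisfies all edges gives a cover with at most $V$ sets. All set sizes and element frequencies are at most $D=2^{O(\ell)}$.

Conversely, suppose there is a cover with at most $\ell V/8$ sets. Regard it as a choice of several labels for each vertex. At most $V/4$ vertices have more than $\ell/2$ chosen labels. By regularity, at least half of the edges avoid these vertices. On such an edge $uv$, there are a label $a$ chosen for $u$ and a label $b$ chosen for $v$ with $\pi_{uv}(a)=b$. If not, some $f\in F$ equals $0$ on all the images $\pi_{uv}(a)$ and $1$ on all the labels $b$, and then $(uv,f)$ is uncovered. Picking one chosen label at random for each vertex therefore satisfies, in expectation, at least a $\frac12\cdot\frac{4}{\ell^2}>2^{-r/C}$ fraction of the edges. So the formula is satisfiable.

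By Lemma~\ref{LemEncode}, an algorithm with ratio at most $\ell/8$ on the resulting strings decides satisfiability. For constant $\ell$ the whole reduction is polynomial, which proves the second statement. For the first, put $\ell=\lfloor\eta\log\log N\rfloor$, where the constant $\eta>0$ is small enough that $2^{D^3}\le N$ for large $N$. Both the running time and the length $n$ of the string are $N^{O(\log\ell)}$. Thus $\log\log n\le2\log\log N$ for large $N$, and $\varepsilon=\eta/20$ suffices.
\end{proof}

\section{Halves of Substrings}\label{SectHalves}

This section establishes the combinatorial property that distinguishes attractors from general set cover. We fix a string $t$ of length $n$ and call a substring \emph{isolated} if its occurrences are pairwise disjoint. The first lemma shows that only isolated substrings matter, so periodic substrings need no separate treatment.

\begin{lemma}\label{LemIsolated}
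For every substring $x$ there is an isolated substring $y$ with $U(y)\subseteq U(x)$.
\end{lemma}
\begin{proof}
Let $y$ be a longest substring with $U(y)\subseteq U(x)$. Suppose two distinct occurrences of $y$ intersect. Their union spells a longer substring $z$, and each occurrence of $z$ is the union of two occurrences of $y$. Hence $U(z)\subseteq U(y)\subseteq U(x)$, contrary to the choice of $y$.
\end{proof}

Let $x$ be isolated and let $h$ be the power of two with $h\le|x|<2h$. The \emph{right half} $R(x)$ consists of the last $h$ positions of each occurrence of $x$. The \emph{left half} $L(x)$ consists of the first $h$ positions of each occurrence. Since $|x|<2h$, we have $U(x)=L(x)\cup R(x)$. A \emph{half} is any set of one of these two forms.

\begin{example}
In $t=abaababa$, the occurrences $\{4,5,6\}$ and $\{6,7,8\}$ of $aba$ intersect. Their union spells the isolated substring $ababa$, whose halves are $\{4,5,6,7\}$ and $\{5,6,7,8\}$. The substring $ab$ is isolated too, and both of its halves equal $\{1,2,4,5,6,7\}$.
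\end{example}

Our goal is to count the small intersections of halves with a given set $A$ of positions. Fix $A$ and a power of two $h\le n$. We order all pairs $(p,e)$ with $1\le p\le n$ and $0\le e\le n$ as follows. First compare the reversed prefixes $t[e]t[e{-}1]\cdots t[1]$ lexicographically, with a proper prefix of a word preceding the word. If the values of $e$ coincide, compare the values of $p$. This order has the following property:
\begin{equation}\label{eq:shift}
\text{if } t[e{+}1]=t[e'{+}1],\quad\text{then}\quad (p,e)<(p',e')\iff(p,e{+}1)<(p',e'{+}1).
\end{equation}

An \emph{entry} is a pair $(p,e)$ with $p\in A$ and $p\le e\le\min\{p+h-1,n\}$. The entries, in the above order, form the \emph{list}. A \emph{gap} is a pair of entries that are adjacent in the list. The gap between $(p,e)$ and $(p',e')$ is \emph{branching} if $t[1..e]$ and $t[1..e']$ have a common suffix of length $h$, both $e$ and $e'$ are less than $n$, and $t[e{+}1]\ne t[e'{+}1]$.

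\begin{lemma}\label{LemBranch}
There are at most $4|A|\log n$ branching gaps.
\end{lemma}
\begin{proof}
Consider a branching gap between $(p,e)$ and $(p',e')$. For each $d\in\{1,\ldots,h\}$, let $u$ be the common suffix of length $d$ of $t[1..e]$ and $t[1..e']$. The letters $t[e{+}1]$ and $t[e'{+}1]$ differ, so
$$
\occ(u\,t[e{+}1])+\occ(u\,t[e'{+}1])\le\occ(u).
$$
Thus for at least one of the two entries, say $(p,e)$, we have
\begin{equation}\label{eq:halve}
\occ(t[i..e{+}1])\le\tfrac12\occ(t[i..e]),\qquad\text{where } i=e-d+1 .
\end{equation}
We charge one unit to the triple $(p,i,e)$. In total, each branching gap is the source of $h$ units.

A triple determines both the entry $(p,e)$ and the number $d$. An entry belongs to at most two gaps, so each triple is charged at most twice. For a fixed $p$, a charged triple satisfies $p-h<i<p+h$, which leaves fewer than $2h$ values of $i$. For fixed $p$ and $i$, the number $\occ(t[i..e])$ does not increase with $e$ and stays between $1$ and $n$. So~\eqref{eq:halve} holds for at most $\log n$ values of $e$. The total charge is therefore at most $2\cdot|A|\cdot2h\cdot\log n$, and we divide by $h$.
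\end{proof}

\begin{lemma}\label{LemCount}
For every set $A$ of positions and every $k\ge1$, there are at most $8k^2(\log n+1)^2|A|$ distinct nonempty sets of the form $H\cap A$, where $H$ is a half and $|H\cap A|\le k$.
\end{lemma}
\begin{proof}
Fix $h$ and consider the right halves of isolated substrings $x$ with $h\le|x|<2h$. A \emph{segment} is a nonempty set of at most $k$ consecutive entries of the list whose prefixes $t[1..e]$ have a common suffix of length $h$. The \emph{trace} of a segment is the set of first components of its entries.

Suppose $1\le|R(x)\cap A|\le k$. The entries $(p,e)$ such that $x$ is a suffix of $t[1..e]$ are consecutive in the list, and their first components form exactly the set $R(x)\cap A$. No value of $p$ is repeated among them. Indeed, two entries $(p,e)$ and $(p,e')$ satisfy $|e-e'|<h\le|x|$ and would give two intersecting occurrences of $x$. So these entries form a segment with the trace $R(x)\cap A$. It remains to count the traces of segments.

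The \emph{successor} of an entry $(p,e)$ is $(p,e{+}1)$, provided that this pair is an entry. A segment is \emph{stable} if all its entries have successors and these successors form a segment. Passing to the successors preserves the trace and can be repeated only finitely many times. Hence every trace is the trace of an unstable segment.

We claim that an unstable segment $I$ contains one of the following:
\begin{enumerate}
\item an entry without a successor;
\item a branching gap;
\item a gap whose two entries enclose, in our order, a pair $(q,q{-}1)$ with $q\in A$.
\end{enumerate}
Suppose the first two cases do not occur. Then all entries $(p,e)$ of $I$ have successors and have the same next letter $t[e{+}1]=a$. By~\eqref{eq:shift}, the successors appear in the list in the same order as the entries, and their prefixes have a common suffix of length $h+1$. Since $I$ is unstable, the successors are not consecutive. So some entry $(q,f)$ lies strictly between the successors of two adjacent entries $\beta$ and $\beta'$ of $I$. The reversed prefixes of both successors begin with $a$, whence $t[f]=a$. By~\eqref{eq:shift}, the pair $(q,f{-}1)$ lies strictly between $\beta$ and $\beta'$, so it is not an entry. As $(q,f)$ is an entry, this forces $f=q$, and we are in the third case.

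There are $|A|$ objects of the first kind, at most $4|A|\log n$ of the second kind by Lemma~\ref{LemBranch}, and at most $|A|$ of the third kind. Each of them lies in at most $k^2$ segments. This gives at most $k^2|A|(4\log n+2)$ traces.

There are at most $\log n+1$ values of $h$, and the left halves are the right halves of the reversed string. The total is at most $2(\log n+1)(4\log n+2)k^2|A|\le8k^2(\log n+1)^2|A|$.
\end{proof}

\begin{example}
For $t=abaababa$, $A=\{2,5\}$, and $h=2$, the list is as follows:
$$
\begin{array}{r||c|c|c|c}
(p,e) & (2,3) & (5,6) & (2,2) & (5,5)\\ \hline
t[e]\cdots t[1] & aba & abaaba & ba & baaba
\end{array}
$$
The substring $ab$ gives the segment $\{(2,2),(5,5)\}$, whose trace is $R(ab)\cap A=\{2,5\}$. This segment is stable. Its successors form the segment $\{(2,3),(5,6)\}$, which has the same trace and is unstable.
\end{example}

\section{Algorithm with a Doubly Logarithmic Ratio}\label{SectAlg}

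We use the method of conditional expectations twice, in the following form. Let $\Phi$ be a function of polynomially many independent, possibly biased, random bits. Suppose that its expectation can be computed in polynomial time when any of the bits are fixed. Then, by fixing the bits one at a time, we can find in polynomial time an outcome with $\Phi\le\mathbb{E}\Phi$.

\begin{theorem}\label{ThmMain}
Given a string of length $n\ge4$ with nonnegative costs of positions, one can find in deterministic polynomial time an attractor of cost $O(\gamma^*\log\log n)$. In particular, one can find an attractor of size $O(\gamma\log\log n)$.
\end{theorem}
\begin{proof}
Put $k=\lceil\log n\rceil$ and $\Delta=32k^5$. The algorithm has four steps:
\begin{enumerate}
\item solve the linear program and keep the halves that receive enough mass;
\item place tokens on positions so that each of these halves gets at least $k$ tokens;
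\item replace the halves by sets of exactly $k$ tokens, each set having an owner, so that no token owns more than $\Delta$ sets;
\item keep an $O(\frac{\log k}{k})$ fraction of the tokens and add the owners of the sets that are missed.
\end{enumerate}

\textbf{Step 1.} Compute an optimal solution $\mu$ of~\eqref{eq:lp}. If $\gamma^*=0$, the positions with $\mu(p)>0$ form an attractor of cost $0$, so we assume $\gamma^*>0$. Let $\mathcal{S}$ be the family of all halves $H$ with $\mu(H)\ge\frac12$. It can be listed in polynomial time, and $|\mathcal{S}|\le n(n+1)\le2^{2k+1}$.

Every set of positions that meets all members of $\mathcal{S}$ is an attractor. Indeed, for a substring $x$, Lemma~\ref{LemIsolated} gives an isolated substring $y$ with $L(y)\cup R(y)=U(y)\subseteq U(x)$. Since $\mu(U(y))\ge1$, at least one of the two halves of $y$ belongs to $\mathcal{S}$.

\textbf{Step 2.} For each position $p$, perform $16k$ independent trials with success probability $\mu(p)$, and put one \emph{token} on $p$ for each success. A token has the cost of its position. Let $B$ be the set of all tokens, $c(B)$ their total cost, and $X_H$ the number of tokens lying in $H$. Then $\mathbb{E}\,c(B)=16k\gamma^*$, and for $H\in\mathcal{S}$
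$$
\mathbb{E}\,2^{-X_H}=\prod_{p\in H}\Bigl(1-\frac{\mu(p)}2\Bigr)^{16k}\le\exp(-8k\mu(H))\le\exp(-4k)<2^{-5k}.
$$
Therefore the function
$$
\Phi=\frac{c(B)}{32k\gamma^*}+\sum_{H\in\mathcal{S}}2^{\,k-X_H}
$$
satisfies $\mathbb{E}\Phi<\frac12+2^{2k+1}\cdot2^{k}\cdot2^{-5k}\le1$. Its conditional expectations are sums of explicit products, so we can find an outcome with $\Phi<1$. For this outcome,
\begin{equation}\label{eq:tokens}
c(B)\le32k\gamma^*\qquad\text{and}\qquad X_H\ge k\ \text{ for all }H\in\mathcal{S}.
\end{equation}

\textbf{Step 3.} We delete the tokens one by one from a working copy $B'$ of $B$. Initially, all halves of $\mathcal{S}$ are \emph{active}. We maintain the invariant that each active half contains at least $k$ tokens of $B'$.

Call a set of tokens \emph{critical} if it has exactly $k$ elements and is the set of all tokens of $B'$ lying in some active half. Let $A$ be the set of positions that carry tokens of $B'$. A critical set arising from a half $H$ is determined by $H\cap A$, and $1\le|H\cap A|\le k$. By Lemma~\ref{LemCount}, there are at most
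$$
8k^2(k+1)^2|A|\le32k^4|B'|
$$
critical sets. Each of them has $k$ elements, so some token $b\in B'$ belongs to at most $32k^5=\Delta$ critical sets.

We \emph{record} the critical sets containing $b$ and declare $b$ their \emph{owner}. We then deactivate all halves that give rise to these sets and delete $b$ from $B'$. A half that remains active either did not contain $b$ or contained more than $k$ tokens, so the invariant is preserved.

When $B'$ becomes empty, the invariant shows that no half is active. At this point:
\begin{itemize}
\item each $H\in\mathcal{S}$ contains all tokens of some recorded set;
\item each recorded set consists of $k$ tokens, one of which is its owner;
\item each token owns at most $\Delta$ recorded sets.
\end{itemize}

\textbf{Step 4.} Put $\rho=\min\{1,\lceil\log(k\Delta)\rceil/k\}$ and \emph{select} each token of $B$ independently with probability $\rho$. A recorded set is \emph{missed} if none of its tokens is selected. Output the positions of the selected tokens and of the owners of the missed sets. The output meets every recorded set and hence every member of $\mathcal{S}$. By Step~1, it is an attractor, whatever tokens were selected.

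\textbf{Cost analysis.} The cost of the output is at most
$$
\Psi=\sum_{b\text{ selected}}c(b)+\sum_{Q\text{ missed}}c(\text{owner of }Q).
$$
A recorded set is missed with probability $(1-\rho)^k\le\frac1{k\Delta}$, and each token owns at most $\Delta$ sets. Using~\eqref{eq:tokens} and $k\Delta=32k^6$, we obtain
$$
\mathbb{E}\Psi\le\Bigl(\rho+\frac1k\Bigr)c(B)\le32\bigl(\lceil\log(32k^6)\rceil+1\bigr)\gamma^*\le32(6\log k+7)\gamma^*=O(\gamma^*\log\log n).
$$
The conditional expectations of $\Psi$ are again sums of explicit products, so a selection with $\Psi\le\mathbb{E}\Psi$ can be found deterministically. There are at most $16kn$ tokens and $O(n^2)$ halves, so all steps take polynomial time.
\end{proof}

For unit costs, Theorem~\ref{ThmMain} gives $\gamma^*\le\gamma=O(\gamma^*\log\log n)$. Thus the optimum of~\eqref{eq:lp} is itself a polynomial-time computable estimate of $\gamma$ with a doubly logarithmic error.

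The algorithm needs the letters only to replace them by their ranks, which takes $O(n\log\sigma)$ comparisons. By Theorem~\ref{ThmComp}, on unrestricted alphabets no algorithm with the same ratio can save more than a factor of $O(\log\log n)$ in comparisons.

\section{Conclusion}

Under the assumption of Theorem~\ref{ThmHard}, the best polynomial-time ratio for weighted attractors is $\Theta(\log\log n)$. For unit costs we have proved only the upper bound, and it remains open whether a constant ratio is possible. By Theorem~\ref{ThmHard}, a constant-ratio algorithm would have to rely on the costs being equal unless $\mathrm{P}=\mathrm{NP}$. We also leave open whether the ratio $O(\log\log n)$ can be achieved in near-linear time.

\end{document}
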